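# Quantum Random Walks in an Infinite-Dimensional Phase Space: a Criterion of Convergence to the Quantum Oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

We study products of independent identically distributed Weyl operators on the space of functions on a Hilbert space that are square integrable with respect to Sakbaev's shift-invariant measure. Busovikov, Pechen and Sakbaev gave sufficient conditions for the averaged products to converge to the semigroup of an infinite-dimensional quantum oscillator. Their conditions require diagonal covariances with nuclear cube roots and weighted third moments. We find necessary and sufficient conditions, with no prior assumption on moments or correlations. The step must be centered, the standard deviations of its position coordinates must be summable, and its momentum covariance must be bounded on the unit cube. For diagonal covariances $D_x,D_p$ the last two conditions mean that $D_x^{1/2}$ and $D_p$ are nuclear. We also show that the averaged products converge strongly for every centered step: on each sector of the space the limit is an oscillator semigroup or zero. Under the criterion we prove an invariance principle for the random operators themselves and essential self-adjointness of the Hamiltonian on an explicit domain. Under a third moment condition we obtain the optimal rate of convergence on that domain.

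## 1. Introduction

Quantum random walks go back to [Aharonov et al., 1993]. One model of such a walk is a composition of independent random shifts of position and momentum. In a finite-dimensional phase space the expectations of these compositions approximate the semigroup of a quantum oscillator [Orlov et al., 2020].

An infinite-dimensional Hilbert space $E$ has no Lebesgue measure. A finitely additive shift-invariant substitute, together with a space $\mathcal H_{\mathcal E}$ of square integrable functions, was constructed in [Sakbaev, 2017]. Gaussian averages of position shifts on this space were studied in [Busovikov and Sakbaev, 2020], and those of momentum shifts in [Busovikov et al., 2021].

The closest work to ours is [Busovikov et al., 2024], cited below as [BPS]. Its Theorems 9.2 and 9.3 concern walks with centered position and momentum steps $h,a$ whose covariances $D_x,D_p$ are diagonal. Convergence to the oscillator semigroup is obtained there if some diagonal operator $B$ satisfies

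$$
\operatorname{Tr}B^{1/2}+\operatorname{Tr}D_xB^{-1}+\operatorname{Tr}D_pB^{-1}<\infty,\qquad \mathbb E\|B^{-1/2}h\|_1^3+\mathbb E\|B^{-1/2}a\|_1^3<\infty. \tag{1}
$$

Hölder's inequality gives $\operatorname{Tr}D^{1/3}\le(\operatorname{Tr}DB^{-1})^{1/3}(\operatorname{Tr}B^{1/2})^{2/3}$. Hence (1) forces $D_x^{1/3}$ and $D_p^{1/3}$ to be nuclear. We know of no stronger result for this model.

Our aim is to describe all steps for which the convergence holds. Let $(h,a)$ have an arbitrary distribution on $\ell_1\oplus\ell_1$, the group on which [BPS] defines the Weyl operators. Theorem 7.2 states that the averaged walk converges to a strongly continuous semigroup if and only if

$$
\mathbb Eh_k=\mathbb Ea_k=0\ \ \text{for all }k,\qquad \sum_k(\mathbb Eh_k^2)^{1/2}<\infty,\qquad \sup_{N}\ \max_{s_k=\pm1}\ \mathbb E\Big(\sum_{k\le N}s_ka_k\Big)^2<\infty. \tag{2}
$$

Thus the operator $B$, the third moments and diagonality can all be dropped, and $h$ and $a$ may be correlated. For diagonal covariances the exponents $(1/3,1/3)$ are replaced by the exact exponents $(1/2,1)$. Without diagonality, nuclearity of $D_p$ is not sufficient. Theorem 7.1 identifies the limit for every centered step, including those that violate (2).

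Instead of Chernoff's theorem, which is used in [BPS], we split $\mathcal H_{\mathcal E}$ into infinite tensor products and argue probabilistically on each of them. Several ingredients are classical.

- The splitting is an instance of the theory of [von Neumann, 1939]. Weyl operators on such products were studied in [Klauder et al., 1966] and [Streit, 1967]. Decompositions of the invariant measure appear in [Sakbaev, 2021].
- Summability of standard deviations is the condition for the central limit theorem in $\ell_1$ [Ledoux and Talagrand, 1991, Ch. 10]. For Gaussian position shifts with diagonal covariance, its role and the degeneration to zero are known [BPS, Section 5].
- Our limit process is a represented Brownian motion on an infinite-dimensional Heisenberg group, of the kind studied in [Driver and Gordina, 2008].
- The rate is obtained by the replacement method of [Trotter, 1959].

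The paper is arranged as follows. Section 2 fixes notation and lists the results we quote. Section 3 describes the sectors of $\mathcal H_{\mathcal E}$ and introduces smooth vectors. Section 4 proves the invariance principle, and Section 5 identifies the generator of the limit. Section 6 treats the walks that degenerate. Section 7 contains the main theorems, examples and the rate of convergence. Section 8 concludes.

## 2. Preliminary information

In this section we recall the model and state the auxiliary theorems. The letter $C$ denotes constants that may depend on the step distribution, on a fixed vector and weight sequence, and on the time horizon.

### 2.1. The measure and the function space

We identify $E$ with $\ell_2$ by an orthonormal basis $\mathcal E=\{e_k\}$. The projection onto the first $N$ coordinates is $P_N$.

A *block* is a set $\Pi=\{x\in E: x_k\in I_k\ \forall k\}$, where the $I_k$ are nonempty half-open intervals with uniformly bounded endpoints. It is nonempty exactly when $(\operatorname{dist}(0,I_k))_k\in\ell_2$. The measurable blocks of positive measure are the nonempty blocks with $\sum_k\big||I_k|-1\big|<\infty$. Their indicators span a dense subspace of $\mathcal H_{\mathcal E}$, and

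$$
(\chi_\Pi,\chi_{\Pi'})=\prod_k|I_k\cap I_k'|.
$$

### 2.2. Weyl operators and random walks

For $h,a\in\ell_1$ let $S_hf(x)=f(x-h)$ and $\widehat S_af(x)=e^{i(a,x)}f(x)$. These unitary operators are the strong limits of $S_{P_Nh}$ and $\widehat S_{P_Na}$ [BPS, Section 4]. For $y=(h,a)$ and $y'=(h',a')$ put

$$
W(y)=e^{\frac i2(h,a)}S_h\widehat S_a,\qquad \omega(y,y')=(a,h')-(h,a').
$$

Then

$$
W(y)W(y')=e^{\frac i2\omega(y,y')}W(y+y')=e^{i\omega(y,y')}W(y')W(y). \tag{3}
$$

Let $z=(h,a)$ be a random vector in $\ell_1\oplus\ell_1$ with independent copies $z^{(1)},z^{(2)},\dots$. Define

$$
X_\tau(t)=W(\sqrt\tau z^{(1)})\cdots W(\sqrt\tau z^{(\lfloor t/\tau\rfloor)}),\qquad F(\tau)=\mathbb E\,W(\sqrt\tau z).
$$

Expectations are Bochner integrals on each vector. By independence, $\mathbb EX_\tau(t)=F(\tau)^{\lfloor t/\tau\rfloor}$. The *averaged walk* is $F(t/m)^m$, which in the notation of [BPS] is $\mathbb E\operatorname{Av}_mW(\sqrt tz)$. We write

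$$
\sigma_k=(\mathbb Eh_k^2)^{1/2},\qquad \rho_k=(\mathbb Ea_k^2)^{1/2},
$$

allowing infinite values.

### 2.3. Auxiliary theorems

**(A)** [von Neumann, 1939]. Let $\chi$ be the indicator of $[-\frac12,\frac12)$. Let $\mathcal K$ be the infinite tensor product of copies of $L_2(\mathbb R)$ with reference vector $\chi\otimes\chi\otimes\cdots$. It contains $\bigotimes f_k$ whenever $\sum_k\big(|1-\|f_k\||+|1-(f_k,\chi)|\big)<\infty$. Inner products of such vectors are computed factor by factor. If the $f_k$ are unit vectors, the products that differ from $\bigotimes f_k$ in finitely many factors span a dense subspace.

**(B)** [Kurtz and Protter, 1991, Theorem 2.2]. Let $M_n$ be càdlàg martingales in $\mathbb R^d$ with $\sup_n\mathbb E|M_n(t)|^2<\infty$ for each $t$. Suppose they converge in law, in the Skorokhod topology, to a Brownian motion $M$. Then $\big(M_n,\int M_n(s-)\otimes dM_n(s)\big)$ converges in law to $\big(M,\int M\otimes dM\big)$.

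**(C)** [Engel and Nagel, 2000, Proposition II.1.7]. A dense subspace of the domain of the generator of a strongly continuous semigroup is a core if it is invariant under the semigroup.

**(D)** [Rosenthal, 1970]. For independent centered random variables,
$$
\Big\|\sum Y_k\Big\|_6\le C\Big(\sum\|Y_k\|_2^2\Big)^{1/2}+C\Big(\sum\|Y_k\|_6^6\Big)^{1/6}
$$
with an absolute constant.

## 3. Sectors of the function space and smooth vectors

In this section we reduce the walk to the separable space $\mathcal K$. There the Weyl operators extend to the larger phase space $G=\ell_1\oplus\ell_2$, with norm $\|y\|_G=\|h\|_1+\|a\|_2$.

For $(h,a)\in\mathbb R^2$ let $w(h,a)u(s)=e^{ia(s-h/2)}u(s-h)$ on $L_2(\mathbb R)$. With $L=(1-|h|)_+$ we have

$$
\Phi(h,a):=(w(h,a)\chi,\chi)=\int_{-L/2}^{L/2}\cos(as)\,ds .
$$

Consequently, for an absolute constant $\kappa>0$,

$$
1-\Phi(h,a)\le |h|+\frac{a^2}{24},\qquad |\Phi(h,a)|\le \exp\big(-\kappa\min\{1,|h|+a^2\}\big). \tag{4}
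$$

The first bound follows from $1-\cos u\le u^2/2$. For the second, $|\Phi|\le\frac12$ if $|h|\ge\frac12$. Otherwise $L\ge\frac12$, and we use $L\le e^{-|h|}$ and $|\sin u/u|\le\exp(-\kappa'\min\{1,u^2\})$.

For finitely supported $y$, with $y_k=(h_k,a_k)$, put $W_0(y)=\bigotimes_kw(y_k)$ on $\mathcal K$.

**Lemma 3.1.** *For every $y\in G$ the strong limit $W_0(y)=\lim_NW_0(P_Ny)$ exists. The map $W_0$ is strongly continuous on $G$, takes unitary values and satisfies (3).*

*Proof.* Let $f=g\otimes\chi\otimes\chi\otimes\cdots$ with a unit vector $g\in L_2(\mathbb R^n)$. For $n\le N<M$, (4) gives

$$
\|W_0(P_My)f-W_0(P_Ny)f\|^2=2\Big(1-\prod_{N<k\le M}\Phi(y_k)\Big)\le2\sum_{k>N}\Big(|h_k|+\frac{a_k^2}{24}\Big).
$$

The right side tends to zero uniformly on compact subsets of $G$. Such vectors $f$ are total, so the limit exists, is isometric and is strongly continuous. Relation (3) passes to the limit and implies unitarity. ∎

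**Definition 3.1.** Let $\mathcal C=\{c\in\ell_\infty:((|c_k|-\frac12)_+)_k\in\ell_2\}$. For $c\in\mathcal C$, the *sector* $\mathcal H_c$ is the closed span of the indicators of the blocks of positive measure whose sequences of midpoints lie in $c+\ell_1$.

The set $\mathcal C$ consists of the sequences of midpoints of all blocks of positive measure. It contains every $c$ with $\|c\|_\infty\le\frac12$.

**Lemma 3.2.** *The space $\mathcal H_{\mathcal E}$ is the orthogonal sum of the sectors $\mathcal H_c$, with $c$ taken modulo $\ell_1$. Each sector is invariant under $W$. It can be identified with $\mathcal K$ so that $x_k$ becomes $x_k+c_k$ and $W(h,a)$ becomes $e^{i(a,c)}W_0(h,a)$.*

*Proof.* Take blocks with midpoints $c,c'$ and side lengths $1+\delta_k$, $1+\delta_k'$. Then

$$
|I_k\cap I_k'|\le(1-|c_k-c_k'|)_++|\delta_k|+|\delta_k'|\le\exp\big(-\min\{1,|c_k-c'_k|\}+|\delta_k|+|\delta_k'|\big).
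$$

The product over $k$ vanishes if $c-c'\notin\ell_1$, which proves orthogonality.

By (A), the map $\chi_\Pi\mapsto\bigotimes_k\chi_{I_k-c_k}$ takes values in $\mathcal K$ and preserves inner products. Its range is total, because any finite number of sides can be chosen freely. The formula for $W$ is immediate for finitely supported $(h,a)$ and extends by strong limits. ∎

It therefore suffices to study random *pairs* $\zeta=(z,\xi)\in G\times\mathbb R$ and the operators $W(\zeta)=e^{i\xi}W_0(z)$. We use the notation $X_\tau$, $F$ for pairs as well. The walk on $\mathcal H_c$ corresponds to $\xi=(a,c)$.

**Definition 3.2.** A pair is *regular* if $h_k$, $a_k$ and $\xi$ have mean zero and
$$
\sum_k\sigma_k+\sum_k\rho_k^2+\mathbb E\xi^2<\infty .
$$

A *weight* is a summable sequence $\varepsilon$ with $0<\varepsilon_k\le1$. It is *adapted* if $\sup_k\sigma_k/\varepsilon_k<\infty$. When $\sum\sigma_k<\infty$, one may take $\varepsilon_k=\min\{1,\sigma_k+2^{-k}\}$.

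Fix a smooth even probability density $\eta$ supported in $[-\frac14,\frac14]$. Let $\phi_k$ be the convolution $\chi*\big(\varepsilon_k^{-1}\eta(\cdot/\varepsilon_k)\big)$, normalized in $L_2(\mathbb R)$. This function is real, even and supported in $[-1,1]$. Before normalization it takes values in $[0,1]$ and differs from $\chi$ on a set of measure at most $\varepsilon_k$. Hence

$$
1-(\phi_k,\chi)=\tfrac12\|\phi_k-\chi\|^2\le2\varepsilon_k,\qquad \|\phi_k^{(j)}\|\le C\varepsilon_k^{1/2-j}\quad(j=1,2,3). \tag{5}
$$

**Definition 3.3.** A *smooth product* is a vector $f=\bigotimes f_k$ whose factors are Schwartz functions of norm one, with $f_k=\phi_k$ for all $k$ larger than some $n=n(f)$. The span of the smooth products is denoted by $\mathcal D_\varepsilon$.

By (A) and (5), $\mathcal D_\varepsilon$ is a dense subspace of $\mathcal K$. Put

$$
R_k(y)=a_kx_k+ih_k\partial_k,\qquad R^N(y)=\sum_{k\le N}R_k(y).
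$$

The self-adjoint closure of $R^N(y)$ generates the group $W_0(sP_Ny)=e^{isR^N(y)}$.

**Lemma 3.3.** *Let $f$ be a smooth product. Then $(R_k(y)f,f)=0$ for $k>n(f)$. For all $k$ and $r=1,2,3$,*

$$
\|R_k(y)^rf\|\le C\big(\varepsilon_k^{-1+\frac1{2r}}|h_k|+|a_k|\big)^r. \tag{6}
$$

*Moreover, for all $y\in G$,*

$$
\|W_0(y)f-f\|^2\le C\sum_k\big(h_k^2/\varepsilon_k+a_k^2\big). \tag{7}
$$

*Proof.* The first claim holds because $\phi_k$ is even.

For $k>n$, expand $R_k(y)^r\phi_k$. By (5), a term of degree $j\ge1$ in $h_k$ has norm at most $C|h_k|^j|a_k|^{r-j}\varepsilon_k^{1/2-j}$. Since $j\le r$, we have $\frac12-j\ge j(-1+\frac1{2r})$. The term with $j=0$ has norm at most $|a_k|^r$. This gives (6), the finitely many indices $k\le n$ affecting only the constant.

The vectors $R_k(y)f$ with $k>n$ are mutually orthogonal. Thus $\|R^N(y)f\|^2$ is bounded by the right side of (7). Use $\|e^{iR^N}f-f\|\le\|R^Nf\|$ and let $N\to\infty$. ∎

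## 4. Invariance principle for random Weyl operators

In this section we prove that the walk of a regular pair converges in law, before any averaging. Convergence of the expectations follows from this.

By (3),

$$
X_\tau(t)=e^{i\Xi_\tau(t)+i\Theta_\tau(t)}W_0(Z_\tau(t)), \tag{8}
$$

where

$$
(Z_\tau,\Xi_\tau)(t)=\sqrt\tau\sum_{j\le t/\tau}\zeta^{(j)},\qquad \Theta_\tau(t)=\frac\tau2\sum_{i<j\le t/\tau}\omega(z^{(i)},z^{(j)}).
$$

Let $(Z,\Xi)$ be a family of jointly Gaussian Brownian motions whose covariance at time one is that of the coordinates of $\zeta$. Define

$$
\Theta(t)=\frac12\int_0^t\omega(Z,dZ),\qquad X(t)=e^{i\Xi(t)+i\Theta(t)}W_0(Z(t)).
$$

The proof below shows that these objects are well defined.

**Theorem 4.1.** *Let $\zeta$ be regular, $f\in\mathcal K$ and $T>0$. As $\tau\to0$, the process $X_\tau(\cdot)f$ converges in law in $D([0,T],\mathcal K)$ to the continuous process $X(\cdot)f$. The convergence is joint for finitely many vectors and finitely many regular pairs with the same $z$.*

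*The operators $\mathcal U(t)=\mathbb EX(t)$ form a strongly continuous contraction semigroup, and*

$$
\lim_{\tau\to0}\ \sup_{t\le T}\|F(\tau)^{\lfloor t/\tau\rfloor}f-\mathcal U(t)f\|=0. \tag{9}
$$

*In particular, $F(t/m)^mf\to\mathcal U(t)f$ uniformly on $[0,T]$.*

*Proof.* Put $s_N=\sum_{k>N}\sigma_k$ and $r_N=\sum_{k>N}\rho_k^2$. Doob's inequality, applied to each coordinate, gives

$$
\mathbb E\sup_{t\le T}\|(I-P_N)Z_\tau(t)\|_G\le2\sqrt T\,\big(s_N+r_N^{1/2}\big). \tag{10}
$$

Let $\Theta_\tau^N$ be defined with $P_Nz$ in place of $z$. The form $\omega$ is a sum over coordinates, so $\Theta_\tau-\Theta_\tau^N$ is the same expression formed from $(I-P_N)z$. It is a martingale. Its summands are orthogonal for distinct pairs $i<j$, and the second moment of each $\omega$-term is at most $4s_N^2r_N$. Hence

$$
\mathbb E\sup_{t\le T}|\Theta_\tau(t)-\Theta_\tau^N(t)|^2\le2T^2s_N^2r_N. \tag{11}
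$$

Doob's inequality and the Itô isometry give the same bounds for Brownian motion. Thus $Z$ has continuous paths in $G$. The areas $\Theta^N$ of $P_NZ$ converge, uniformly on $[0,T]$ in mean square, to a continuous process, which defines $\Theta$.

For fixed $N$, Donsker's theorem and (B) give
$$
(P_NZ_\tau,\Xi_\tau,\Theta_\tau^N)\Rightarrow(P_NZ,\Xi,\Theta^N).
$$
The bounds (10) and (11) tend to zero with $N$, uniformly in $\tau$. By the approximation theorem for weak convergence [Billingsley, 1999, Theorem 3.2],
$$
(Z_\tau,\Xi_\tau,\Theta_\tau)\Rightarrow(Z,\Xi,\Theta)\quad\text{in }D([0,T],G\times\mathbb R^2).
$$
The argument is unchanged if $\xi$ takes values in $\mathbb R^d$. Formula (8), Lemma 3.1 and the continuous mapping theorem now give the convergence in law.

The limit is continuous, so in a Skorokhod coupling the paths converge uniformly almost surely. They are bounded by $\|f\|$, which proves (9) and the strong continuity of $\mathcal U$. The integers $\lfloor(t+s)/\tau\rfloor$ and $\lfloor t/\tau\rfloor+\lfloor s/\tau\rfloor$ differ by at most one, and $F(\tau)\to I$ strongly. Hence (9) implies the semigroup law. For the last statement take $\tau=t/m\le T/m$. ∎

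## 5. The generator of the limit semigroup

In this section we show that $\mathcal U$ is generated by a quadratic Hamiltonian and that the smooth products span a core. On $\mathcal D_\varepsilon$ define

$$
H_Nf=\tfrac12\,\mathbb E\big(\xi+R^N(z)\big)^2f .
$$

**Theorem 5.1.** *Let $\zeta$ be regular and let $\varepsilon$ be an adapted weight. Then $Hf=\lim_NH_Nf$ exists for every $f\in\mathcal D_\varepsilon$. The operator $H$ is nonnegative and essentially self-adjoint, and $\mathcal U(t)=e^{-t\overline H}$.*

*Proof.* **Step 1: the limit exists.** Let $f$ be a smooth product and $n=n(f)$. Write $R_k=R_k(z)$ and $\mu_k=\varepsilon_k+\rho_k^2$, so that $\sum\mu_k<\infty$. By (6),

$$
\mathbb E\|R_kf\|^2\le C\mu_k,\qquad \mathbb E\|R_k^2f\|\le C\mu_k^{1/2}.
$$

By orthogonality, $R^N(z)f$ converges in mean square to a random vector $\nabla f$. Thus $\mathbb E[\xi R^N(z)f]$ converges. It remains to sum the vectors $v_{jk}=\mathbb ER_jR_kf$.

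For a finite set $A\subset\{k>n\}$, let $\mathcal K_A$ be the closed span of the products whose $k$-th factor is orthogonal to $\phi_k$ for $k\in A$ and equals $\phi_k$ for all other $k>n$. These subspaces are mutually orthogonal.

For $j\ne k$, the vector $v_{jk}$ lies in $\mathcal K_A$ with $A=\{j,k\}\setminus\{1,\dots,n\}$. Each $A$ arises from a bounded number of pairs $(j,k)$. Also
$$
\|v_{jk}\|\le\mathbb E\big(\|R_jf\|\,\|R_kf\|\big)\le C(\mu_j\mu_k)^{1/2}.
$$
Hence $\sum_{j\ne k}v_{jk}$ converges unconditionally.

For $k>n$ we have $v_{kk}=\mathbb E\|R_kf\|^2\,f+v_k'$, where $v_k'\in\mathcal K_{\{k\}}$ and $\|v_k'\|^2\le C\mu_k$. So $\sum v_{kk}$ converges as well. The limit $H$ is symmetric and nonnegative because each $H_N$ is.

**Step 2: the generator extends $-H$.** Let $F_N$ and $\mathcal U_N$ correspond to the regular pair $(P_Nz,\xi)$. Taylor's formula and dominated convergence give $\tau^{-1}(F_N(\tau)f-f)\to-H_Nf$. Apply (9) to the identity
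$$
F_N(\tau)^lf-f=\sum_{j<l}F_N(\tau)^j\big(F_N(\tau)f-f\big),\qquad l=\lfloor t/\tau\rfloor .
$$
This yields

$$
\mathcal U_N(t)f-f=-\int_0^t\mathcal U_N(s)H_Nf\,ds .
$$

Since $P_NZ\to Z$ and $\Theta^N\to\Theta$, we have $\mathcal U_N(s)\to\mathcal U(s)$ strongly. The identity therefore holds for $\mathcal U$ and $H$. If $-A$ denotes the generator of $\mathcal U$, this shows that $\overline H\subset A$.

**Step 3: the core property.** Let $y$ be finitely supported. Then $W_0(y)$ preserves $\mathcal D_\varepsilon$, and for large $N$ relation (3) gives $R^N(z)W_0(y)=W_0(y)\big(R^N(z)+\omega(z,y)\big)$. Hence

$$
HW_0(y)f=W_0(y)\Big(Hf+\mathbb E\big[\omega(z,y)(\xi f+\nabla f)\big]+\tfrac12\mathbb E\,\omega(z,y)^2\,f\Big). \tag{12}
$$

We have $|\omega(z,y)|\le(\|h\|_2+\|a\|_2)\|y\|_G$, where $z=(h,a)$. So the right side of (12) is continuous in $y\in G$ and bounded by $C(1+\|y\|_G^2)$. It follows that $W_0(y)f\in D(\overline H)$ for every $y\in G$, and that (12) holds for $\overline H$.

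Minkowski's inequality gives $\mathbb E\|Z(t)\|_G^2<\infty$. Therefore $X(t)f$ is Bochner integrable in the graph norm, and $\mathcal U(t)f\in D(\overline H)$.

The space $D(\overline H)$ is the closure of $\mathcal D_\varepsilon$ in the graph norm of $A$, and $\mathcal U(t)$ is bounded in this norm. Thus $D(\overline H)$ is invariant under $\mathcal U(t)$, and (C) gives $\overline H=A$. Finally, $\overline H$ is symmetric and nonnegative and $I+\overline H$ is onto, so $\overline H$ is self-adjoint. ∎

**Remark 5.1.** The self-adjointness argument of [BPS, Theorem 6.3] deduces an inclusion of operator domains from an inequality between closed forms. That implication fails in general, as the Neumann and Dirichlet Laplacians on an interval show. The proof above does not use it.

## 6. Degeneration of averaged random walks

In this section we find conditions under which the averaged walk tends to zero. They will show that the assumptions of Section 4 cannot be weakened.

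**Theorem 6.1.** *Let $\zeta$ be a random pair, $t>0$ and $m\to\infty$.*

1. *If some $\sigma_k$ or $\rho_k$ is infinite, then $F(t/m)^m\to0$ strongly.*
2. *If some $h_k$ or $a_k$ is integrable with nonzero mean, then $F(t/m)^m\to0$ weakly.*
3. *If all $h_k,a_k$ are square integrable with mean zero and $\sum(\sigma_k+\rho_k^2)=\infty$, then $F(t/m)^m\to0$ strongly.*
4. *If all $h_k,a_k$ have mean zero, $\sum(\sigma_k+\rho_k^2)<\infty$ and $\mathbb E\xi^2=\infty$, then $F(t/m)^m\to0$ strongly.*

*Proof.* Put $\tau=t/m$. Suppose a real random variable with characteristic function $\psi$ has infinite second moment. Fatou's lemma, applied to its symmetrization, gives

$$
s^{-2}\big(1-|\psi(s)|^2\big)\to\infty\qquad(s\to0). \tag{13}
$$

For statements 1–3 it suffices to consider products $f,g$ of unit vectors that equal $\chi$ for $k>n$. Let $Y$ be the difference of two independent copies of $Z_\tau(t)$. By (3) and (8),

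$$
|(F(\tau)^mf,g)|\le\mathbb E|(W_0(Z_\tau(t))f,g)|,\qquad \|F(\tau)^mf\|^2\le\mathbb E|(W_0(Y)f,f)|. \tag{14}
$$

In $|(W_0(y)f,g)|=\prod_k|(w(y_k)f_k,g_k)|$ each factor is at most one. By the Riemann–Lebesgue lemma and approximation by compactly supported functions, the $k$-th factor tends to zero as $|y_k|\to\infty$.

*Statement 1.* The corresponding coordinate $Y_*$ of $Y$ has characteristic function $|\psi(u\sqrt\tau)|^{2m}$. By (13) this tends to zero for every $u\ne0$. Integration against the normal density gives $\mathbb Ee^{-Y_*^2/2}\to0$. So $|Y_*|\to\infty$ in probability, and the second bound in (14) applies.

*Statement 2.* By the law of large numbers, the corresponding coordinate of $Z_\tau(t)$ tends to infinity in absolute value. The first bound in (14) applies.

*Statement 3.* Let $\gamma_k=(\gamma_k',\gamma_k'')$, $k\geq1$, be a centered Gaussian sequence whose covariance is $2t$ times that of $z$. By (14) and the finite-dimensional central limit theorem, for every $N$,

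$$
\limsup_m\|F(\tau)^mf\|^2\le\mathbb E\prod_{n<k\le N}|\Phi(\gamma_k)| .
$$

In view of (4), it remains to show that $\sum_k(|\gamma_k'|+|\gamma_k''|^2)=\infty$ almost surely. Suppose this sum is at most $L$ on an event $\Omega_0$ of positive probability. There is $\delta>0$, depending only on $\mathbb P(\Omega_0)$, such that $\mathbb E1_{\Omega_0}|\nu|\ge\delta$ and $\mathbb E1_{\Omega_0}\nu^2\ge\delta$ for every standard normal variable $\nu$. Then
$$
L\ge\delta\sum_k\big(\sqrt{2t}\,\sigma_k+2t\rho_k^2\big)=\infty,
$$
a contradiction.

*Statement 4.* Take an adapted weight and a smooth product $f$, and put $g_j=F(\tau)^jf$. By (3),

$$
\|(W_0(\sqrt\tau z)-I)W_0(y)f\|\le\sqrt\tau\,|\omega(z,y)|+\|(W_0(\sqrt\tau z)-I)f\|.
$$

The vector $g_j$ is an average of vectors $e^{i\theta}W_0(y)f$, where $y$ is distributed as $Z_\tau(j\tau)$. For $j\le m$ the second moment of $y$ in $\ell_2\oplus\ell_2$ is bounded. Jensen's inequality and (7) therefore give

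$$
\mathbb E\|(W_0(\sqrt\tau z)-I)g_j\|^2\le C\tau\qquad(j\le m). \tag{15}
$$

Let $V=W(\sqrt\tau\zeta)$, and let primes denote an independent copy. Then

$$
\|g_j\|^2-\|g_{j+1}\|^2=\tfrac12\mathbb E\|(V-V')g_j\|^2 .
$$

On the other hand,

$$
\big|e^{i\sqrt\tau\xi}-e^{i\sqrt\tau\xi'}\big|\,\|g_j\|\le\|(V-V')g_j\|+\|(W_0(\sqrt\tau z)-I)g_j\|+\|(W_0(\sqrt\tau z')-I)g_j\|.
$$

Square this inequality, take expectations and use (15). Let $\psi$ be the characteristic function of $\xi$ and put $q=\frac13(1-|\psi(\sqrt\tau)|^2)$. We obtain

$$
\|g_{j+1}\|^2\le(1-q)\|g_j\|^2+C\tau .
$$

Hence $\|g_m\|^2\le e^{-tq/\tau}+C\tau/q$, which tends to zero by (13). Smooth products are total, so the proof is complete. ∎

## 7. Convergence of quantum random walks to the infinite-dimensional oscillator

In this section we return to $\mathcal H_{\mathcal E}$ and prove the main theorems. We then compare them with [BPS] and estimate the rate of convergence.

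Call a step $z\in\ell_1\oplus\ell_1$ *centered* if each of the variables $h_k$ and $(a,c)$, $c\in\ell_\infty$, has mean zero whenever it is square integrable. All symmetric steps are centered, and so are all Bochner integrable steps with mean zero. If the pair $(z,(a,c))$ is regular, let $H_c$ be the self-adjoint operator given by Theorem 5.1.

**Theorem 7.1.** *For every centered step and every $t>0$, the sequence $F(t/m)^m$ converges strongly on $\mathcal H_{\mathcal E}$. On the sector $\mathcal H_c$ its limit is $e^{-tH_c}$ if*

$$
\sum_k\sigma_k+\sum_k\rho_k^2+\mathbb E(a,c)^2<\infty,
$$

*and is zero otherwise.*

*Proof.* If the sum is finite, the pair $(z,(a,c))$ is regular and Theorems 4.1 and 5.1 apply. Otherwise statement 1, 3 or 4 of Theorem 6.1 applies. Contractions that converge strongly on every summand converge strongly on the orthogonal sum. ∎

**Lemma 7.1.** *Let $a$ be a random vector in $\ell_1$, and let $K$ be the supremum in (2). Then $K<\infty$ if and only if $\mathbb E(a,c)^2<\infty$ whenever $\|c\|_\infty\le\frac12$. In that case $\sum\rho_k^2\le K$, and $(P_Na,c)\to(a,c)$ in mean square for every $c\in\ell_\infty$.*

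*Proof.* Suppose all the second moments are finite. The linear map $c\mapsto(a,c)$ from $\ell_\infty$ to $L_2(\mathbb P)$ has a closed graph, because uniform convergence of $c$ implies pointwise convergence of $(a,c)$. Hence the map is bounded and $K<\infty$.

Conversely, let $K<\infty$. Averaging over signs gives $\sum\rho_k^2\le K$. Convexity gives $\mathbb E(P_Na,c)^2\le K\|c\|_\infty^2$. If $(P_Na,c)$ were not Cauchy in $L_2(\mathbb P)$, there would be sums $u_1,u_2,\dots$ of the terms $c_ka_k$ over disjoint finite index sets with $\mathbb Eu_i^2\ge\delta>0$. Averaging $\mathbb E(\sum_{i\le r}\pm u_i)^2$ over signs would give $r\delta\le K\|c\|_\infty^2$ for every $r$, which is impossible. The mean square limit equals the pointwise limit $(a,c)$. ∎

**Theorem 7.2.** *For an arbitrary random vector $z=(h,a)$ in $\ell_1\oplus\ell_1$ the following are equivalent.*

*(i) Conditions (2) hold.*

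*(ii) $F(t/m)^m$ converges strongly on $\mathcal H_{\mathcal E}$, uniformly on bounded intervals of $t$, to a strongly continuous semigroup.*

*(iii) For some $t>0$, a subsequence of $F(t/m)^m$ converges weakly to an injective operator.*

*In this case the limit is $e^{-t\mathbf H}$, where $\mathbf H=\bigoplus_cH_c$ is nonnegative and self-adjoint. On a core it is given by*

$$
\mathbf H=\lim_{N\to\infty}\frac12\sum_{j,k\le N}\Big(-\mathbb E[h_jh_k]\,\partial_j\partial_k+\mathbb E[a_ja_k]\,x_jx_k+i\,\mathbb E[a_jh_k]\,(x_j\partial_k+\partial_kx_j)\Big). \tag{16}
$$

*Moreover, for every $f\in\mathcal H_{\mathcal E}$ the process $X_\tau(\cdot)f$ converges in law to the process given on each sector by Theorem 4.1.*

*Proof.* Assume (i). By Lemma 7.1, each variable $(a,c)$ is square integrable with mean zero, and $\sum\rho_k^2<\infty$. So every pair $(z,(a,c))$ is regular. Theorems 4.1 and 5.1 give (ii) with limit $e^{-t\mathbf H}$. This operator is injective, so (iii) holds too.

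Each $f$ lies in a countable sum of sectors. The joint convergence in Theorem 4.1 covers finite sums of its components. Unitarity bounds the remainder uniformly in $t$ and $\tau$, which proves the convergence in law.

To obtain (16), put $\xi=(a,c)$ and $\xi_N=(P_Na,c)$. By Lemma 3.2, the $N$-th expression in (16) acts on $\mathcal H_c$ as $\frac12\mathbb E(\xi_N+R^N(z))^2$. For $f\in\mathcal D_\varepsilon$ its value differs from $H_Nf$ by
$$
\tfrac12(\mathbb E\xi_N^2-\mathbb E\xi^2)f+\mathbb E\big[(\xi_N-\xi)R^N(z)f\big].
$$
This tends to zero by Lemma 7.1 and Step 1 of Theorem 5.1.

Now assume that (i) fails. If one of statements 1–3 of Theorem 6.1 applies, it applies on every sector. Otherwise all coordinates have mean zero, $\sum(\sigma_k+\rho_k^2)<\infty$ and $K=\infty$. Lemma 7.1 then provides $c$ with $\|c\|_\infty\le\frac12$ and $\mathbb E(a,c)^2=\infty$, and statement 4 applies on $\mathcal H_c$. In either case $F(t/m)^m\to0$ weakly on some sector for every $t>0$. This excludes both (ii) and (iii). ∎

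The two walks considered in [BPS] are covered as follows.

**Corollary 7.1.** *Theorems 7.1 and 7.2 remain true for the averaged walk with steps $S_{\sqrt\tau h}\widehat S_{\sqrt\tau a}$, with the limit multiplied by $e^{-\frac{it}2\mathbb E(h,a)}$ where it is nonzero.*

*In particular, let $h$ and $a$ be independent, with mean zero coordinates and diagonal covariances $D_x,D_p$. The averaged walk converges to a strongly continuous semigroup if and only if*

$$
\operatorname{Tr}D_x^{1/2}<\infty\quad\text{and}\quad\operatorname{Tr}D_p<\infty .
$$

*The generator is then $\frac12\Delta_{D_x}-\frac12(D_px,x)$, where $\Delta_{D_x}=\sum\sigma_k^2\partial_k^2$.*

*The same criterion holds for the walk that applies $S_{\sqrt\tau h}$ with probability $p\in(0,1)$ and $\widehat S_{\sqrt\tau a}$ otherwise. Its generator is $\frac p2\Delta_{D_x}-\frac{1-p}2(D_px,x)$.*

*Proof.* The ordering multiplies (8) by $\exp\big(-\frac{i\tau}2\sum_{j\le t/\tau}(h^{(j)},a^{(j)})\big)$. The bounds (14) ignore scalar phases, so statements 1–3 of Theorem 6.1 are unaffected. In all remaining cases $\mathbb E|(h,a)|<\infty$. By the law of large numbers, the extra factor then converges to $e^{-\frac{it}2\mathbb E(h,a)}$ in probability, uniformly on bounded intervals.

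For diagonal covariances, $\sum\sigma_k=\operatorname{Tr}D_x^{1/2}$ and $K=\operatorname{Tr}D_p$. For the last walk, apply Theorem 7.2 to $(\delta h,(1-\delta)a)$, where $\delta$ is an independent Bernoulli variable with mean $p$. ∎

**Remark 7.1.** Suppose the expressions in (16), understood in the weak sense, converge in norm on some vector $f$. Pairing with the core shows that $f\in D(\mathbf H^*)=D(\mathbf H)$ and that the limit is $\mathbf Hf$. Thus $-\mathbf H$ extends the series operator considered in [BPS].

**Example 7.1.** Let $h=\pm e_J$ and $a=\pm e_{J'}$, with independent indices and independent fair signs. Suppose $\mathbb P(J=k)\propto k^{-\alpha}$ and $\mathbb P(J'=k)\propto k^{-\beta}$, where $\alpha,\beta>1$. Conditions (1) require $\alpha>3$ and $\beta>3$. By Theorem 7.1, for every $\beta>1$ the limit is the oscillator semigroup if $\alpha>2$, and is zero if $\alpha\le2$.

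**Example 7.2.** Let $h=0$, and let $a=\pm n^{-1/2}(e_1+\dots+e_n)$ with a fair sign, where $n$ is chosen with probability proportional to $n^{-2}$. Then $\|a\|_2=1$, so $D_p$ is nuclear. For $c=(\frac12,\frac12,\dots)$, however, $\mathbb E(a,c)^2=\infty$. The limit is a strongly continuous semigroup on the sector of the block with sides $[-\frac12,\frac12)$. It is zero on the sector of the block with sides $[0,1)$. Hence the last condition in (2) cannot be replaced by nuclearity.

We turn to the rate of convergence. For a weight $\varepsilon$ put $|h|_\varepsilon=\big(\sum_kh_k^6\varepsilon_k^{-5}\big)^{1/6}$. Put also $\Lambda=\mathbb E\,\omega(z^{(1)},z^{(2)})^2$.

**Theorem 7.3.** *Let $\zeta$ be a regular pair.*

1. *If $\zeta$ is Gaussian, then $\|F(t/m)^m-\mathcal U(t)\|\le\Lambda t^2/(16m)$ in operator norm.*
2. *If $\mathbb E\big(|h|_\varepsilon+\|a\|_2+|\xi|\big)^3<\infty$ for an adapted weight $\varepsilon$, then for every $f\in\mathcal D_\varepsilon$ and $T>0$,*
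$$
\sup_{t\le T}\|F(t/m)^mf-\mathcal U(t)f\|\le Cm^{-1/2}.
$$

*Proof.* Let $\Gamma(\tau)=\mathbb Ee^{i\Xi(\tau)}W_0(Z(\tau))$. This is the operator $F(\tau)$ of the Gaussian pair with the same covariance as $\zeta$.

Reversing the order of the increments of $(Z,\Xi)$ on $[0,\tau]$ preserves the law and the endpoint, and changes the sign of $\Theta(\tau)$. Therefore
$$
\mathcal U(\tau)=\mathbb E\big[\cos\Theta(\tau)\,e^{i\Xi(\tau)}W_0(Z(\tau))\big].
$$
The Itô isometry gives $\mathbb E\Theta(\tau)^2=\Lambda\tau^2/8$, so $\|\mathcal U(\tau)-\Gamma(\tau)\|\le\Lambda\tau^2/16$. Telescoping proves statement 1.

For statement 2, let $f$ be a smooth product and let $y=(h,a)\in G$ be fixed. The spectral measure of $R^N(y)$ in the state $f$ is the law of a sum of independent variables $Y_k$. They are centered for $k>n(f)$, and $\|Y_k\|_2=\|R_k(y)f\|$, $\|Y_k\|_6^3=\|R_k(y)^3f\|$. Hölder's inequality gives $\sum h_k^2/\varepsilon_k\le\|\varepsilon\|_1^{2/3}|h|_\varepsilon^2$. Together with (6) and (D), this yields

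$$
\|(s+R^N(y))^3f\|\le C\big(|s|+|h|_\varepsilon+\|a\|_2\big)^3\qquad(s\in\mathbb R), \tag{17}
$$

uniformly in $N$. The Gaussian pair also satisfies the moment hypothesis, because $\sum\sigma_k^6\varepsilon_k^{-5}<\infty$ and $\sum\rho_k^2<\infty$.

For $y\in G$, relation (3) gives

$$
W(\sqrt\tau\zeta)W_0(y)f=W_0(y)\lim_N\exp\Big(i\sqrt\tau\big(\xi+\omega(z,y)+R^N(z)\big)\Big)f .
$$

Expand the exponential to second order. The expectation of the Taylor polynomial depends only on the first two moments, so it is the same for $\zeta$ and for the Gaussian pair. Bounding both remainders by (17) and letting $N\to\infty$, we obtain

$$
\|(F(\tau)-\Gamma(\tau))W_0(y)f\|\le C\tau^{3/2}\big(1+\|y\|_G^3\big).
$$

The vector $\Gamma(\tau)^jf$ is an average of vectors $e^{i\theta}W_0(y)f$, with $y$ distributed as $Z(j\tau)$. By Minkowski's inequality, $\mathbb E\|Z(j\tau)\|_G^3\le CT^{3/2}$ for $j\tau\le T$. Hence each term of

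$$
F(\tau)^mf-\Gamma(\tau)^mf=\sum_{j<m}F(\tau)^{m-1-j}\big(F(\tau)-\Gamma(\tau)\big)\Gamma(\tau)^jf
$$

has norm at most $C\tau^{3/2}$. Take $\tau=t/m$ and use statement 1. ∎

**Remark 7.2.** Let $b_k$ be the eigenvalues of $B$ in (1). Then (1) implies the hypothesis of statement 2 on every sector, with $\varepsilon_k=\min\{1,b_k^{1/2}\}$. For independent $h$ and $a$, the ordering phase in Corollary 7.1 is $O(m^{-1/2})$ in $L_2(\mathbb P)$. So the rate $m^{-1/2}$ holds in the setting of [BPS, Theorem 9.2] without further assumptions.

This rate cannot be improved in general. Take $h=0$ and $a=\nu e_1$, where $\nu$ is bounded, $\mathbb E\nu=0$, $\mathbb E\nu^2=1$ and $\mathbb E\nu^3\ne0$. Then $\sqrt m\,\big(F(t/m)^m-\mathcal U(t)\big)$ is multiplication by a function that converges pointwise to
$$
-\tfrac i6\,t^{3/2}\,\mathbb E\nu^3\,x_1^3\,e^{-tx_1^2/2}.
$$
By Fatou's lemma, for $t>0$ the error is at least of order $m^{-1/2}$ on every nonzero vector.

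## 8. Conclusions

We have described all step distributions on $\ell_1\oplus\ell_1$ for which the diffusively scaled Weyl walk on $\mathcal H_{\mathcal E}$ converges to a strongly continuous semigroup. The criterion involves only first and second moments. The limit is always the semigroup of the quadratic Hamiltonian (16), which is essentially self-adjoint on products of smoothed indicators. For a centered step that violates the criterion the strong limit still exists, and it vanishes on an explicitly described set of sectors.

The position and momentum conditions differ because of the shape of the blocks. By (4), the overlap of an interval with its shift decreases linearly in a position shift and quadratically in a momentum shift. The condition on the cube arises because the midpoints of blocks can be arbitrary sequences in $[-\frac12,\frac12]$.

We have not treated other normalizations or general triangular arrays, for which non-Gaussian limits can occur. Lemmas 3.1 and 3.2 do not depend on the scaling and may be useful for those problems.
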